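# Gauge transformations of the Brownian bridge: a short proof without Novikov's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahmod, Rey-Bellet, Sheffield and Staffilani computed the law of a complex Brownian bridge rotated by a phase that depends on the whole modulus of the path. We prove their theorem in two elementary steps: a finite-dimensional change of variables, and an identity for square roots of densities. The proof shows that their Novikov hypothesis always holds. As a consequence, their identification of two weighted Wiener measures for the periodic derivative NLS holds with no restriction on the mass.

## 1. The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=C(\mathbb T,\mathbb C)$. Let $b$ be a complex Brownian bridge from $0$ to $0$ on $[0,2\pi]$, with independent standard real and imaginary parts. Given a probability measure $\kappa$ on $\mathbb C$, let $P$ be the law of $Z=a+b$, where $a$ has law $\kappa$ and is independent of $b$. For $\kappa=\delta_{u_0}$, this is the bridge from $u_0$ to $u_0$.

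A *phase* is a Borel map $J:\Omega\to C(\mathbb T,\mathbb R)$ with $J(Z)=J(|Z|)$. We usually omit the argument $Z$. The gauge transformation
$$G_JZ=e^{-iJ}Z$$
preserves $|Z|$, so its inverse is $G_{-J}$.

Throughout, $n$ runs over powers of $2$. We write $\delta=2\pi/n$, $x_k=k\delta$ and $f_k=f(x_k)$. Sums over $k$ run from $0$ to $n-1$, and integrals are over $[0,2\pi]$, unless stated otherwise.

The only fact from stochastic calculus needed for Theorem 1 is that the Itô integral defining Lévy's area is the limit of its Riemann sums:
$$A(x):=\operatorname{Im}\int_0^xZ\,d\overline Z=\lim_{n\to\infty}\sum_{x_k<x}\operatorname{Im}(Z_k\overline Z_{k+1})\quad\text{in probability}.\tag{1}$$
For a continuous, possibly anticipating process $h$, we set
$$\operatorname{Im}\int hZ\,d\overline Z=\int h\,dA:=\lim_{n\to\infty}\sum_k h_k(A_{k+1}-A_k)\tag{2}$$
whenever the limit exists in probability. This agrees with the Itô integral in any filtration for which $A$ is a semimartingale and $h$ is adapted.

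**Theorem 1.** *Let $J$ be a phase that almost surely has a continuous derivative $h=J'$ on $[0,2\pi]$. Then the limit (2) exists, and*
$$D_J=\exp\Big(\operatorname{Im}\int hZ\,d\overline Z-\frac12\int h^2|Z|^2\,dx\Big)$$
*satisfies $\mathbb E D_J=1$. If either*

*(a) $J(0)\in2\pi\mathbb Z$ almost surely, or*

*(b) $\kappa$ is rotation invariant,*

*then $P\circ G_J^{-1}$ is equivalent to $P$, with density $D_J$. That is, for all bounded measurable $F$,*
$$\mathbb E\,F(G_JZ)=\mathbb E\,[F(Z)D_J].\tag{3}$$

### Previous results

Nahmod, Rey-Bellet, Sheffield and Staffilani [NRSS, Theorem 3.1] obtained (3) for $\kappa=\delta_{u_0}$ under the hypothesis $\mathbb ED_J=1$, which they call the Novikov condition. To my knowledge, theirs is the only earlier proof for general phases.

Their proof uses conformal invariance and a random time change to turn the logarithm of a Brownian motion into a Brownian motion. It then conditions the path to return to its starting point, identifies the law of the angle given the whole modulus, applies the Cameron–Martin theorem, and undoes the time change inside the stochastic integral. In the application to the derivative NLS (DNLS), they rely on exponential integrability estimates to check the Novikov condition, and these require small mass.

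For the particular gauge used for DNLS, Genovese, Lucà and Valeri [GLV] proved quasi-invariance of smoother Gaussian measures at small mass. Genovese, Lucà and Tzvetkov [GLT] treated every covariance $(1+(-\Delta)^s)^{-1}$ with $s>1/2$, at arbitrary mass, using Fourier truncation, Jacobian bounds and tail estimates. They do not identify the density. They say that their work gives "a strong indication" that the formula of [NRSS] needs no condition on the mass.

### What is new

The proof in Section 2 uses no conformal invariance, time change, conditional law, Cameron–Martin or Girsanov theorem, or moment estimate. It also gives more. The Novikov condition becomes a conclusion, the anticipating integral is constructed along the way, and the DNLS formula holds at every mass. Section 3 deduces the two DNLS results of [NRSS], their Theorems 2.1 and 2.2.

The starting point is the heuristic in [NRSS, §2.1] that the gauge preserves "Lebesgue measure" on paths. On a spatial grid this is literally true. To pass to the limit we borrow two classical devices, both proved below: Le Cam's contiguity argument [L], and Kakutani's use of square roots of densities [K].

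### The base point

The alternative (a) or (b) is not written in [NRSS], but it loses no generality. The bridge based at $0$ falls under (b). For the bridge based at $u_0\ne0$, condition (a) is necessary for absolute continuity, since otherwise $G_JZ$ starts away from $u_0$ with positive probability. For example, $J\equiv\pi$ has $D_J=1$ but moves the base point to $-u_0$.

For arbitrary $\kappa$ and $J(0)$, the correct formula is
$$\mathbb E\,F(G_JZ)=\mathbb E\,[F(e^{-iJ(0)}Z)D_J].$$
This is case (a) applied to the phase $J-J(0)$ and the test function $F(e^{-iJ(0)}Z)$.

## 2. Proof of Theorem 1

The first two assertions involve only $h$, so they follow from case (a) applied to $J-J(0)$. We therefore assume (a) or (b). In case (a) we may take $J(0)=0$, and all phases below are then required to vanish at $0$.

Call a phase *simple* if, for some $n$, it is affine on each $[x_k,x_{k+1}]$ and depends only on $|Z_0|,\dots,|Z_{n-1}|$. The same then holds for all larger $n$, so simple phases form a vector space. For a simple phase $J$ with slope $J_k'$ on $[x_k,x_{k+1}]$, put
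$$I(J)=\sum_kJ_k'(A_{k+1}-A_k),\qquad Q(J)=\int (J')^2|Z|^2\,dx,\qquad D_J=e^{I(J)-Q(J)/2}.$$
The value $I(J)$ does not change when the grid is refined. Thus $I$ is linear in $J$, and $Q$ is quadratic.

### Step 1. Formula (3) holds for simple phases

Let $J$ be simple and $n$ large. With respect to $\kappa(dz_0)\,dz_1\cdots dz_{n-1}$, the vector $(Z_0,\dots,Z_{n-1})$ has density
$$p(z)=C_n\exp\Big(-\frac1{2\delta}\sum_k|z_{k+1}-z_k|^2\Big),\qquad z_n=z_0 .$$
The gauge acts on this vector by $z_k\mapsto e^{-iJ_k}z_k$. In polar coordinates, it fixes the radii and shifts each angle by a function of the radii. It therefore preserves $\kappa(dz_0)\,dz_1\cdots dz_{n-1}$, since $z_0$ is not moved in case (a) and has a uniform angle in case (b). Hence, for bounded $F$ depending only on the grid values,
$$\mathbb E\,F(G_JZ)=\mathbb E\,[F(Z)\,d_n^J],\qquad d_n^J:=\frac{p(G_{-J}Z)}{p(Z)}.\tag{4}$$

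Expanding the squares and then the exponential gives, for each path,
$$\begin{aligned}\log d_n^J&=\frac1\delta\sum_k\operatorname{Re}\big[(e^{-i\delta J_k'}-1)Z_k\overline Z_{k+1}\big]\\&=\sum_kJ_k'\operatorname{Im}(Z_k\overline Z_{k+1})-\frac\delta2\sum_k(J_k')^2\operatorname{Re}(Z_k\overline Z_{k+1})+O(\delta).\end{aligned}$$
Since $J'$ is a step function on a fixed grid, the first term tends to $I(J)$ in probability by (1). The second tends to $-Q(J)/2$ because $Z$ is continuous. So $d_n^J\to D_J$ in probability.

Now take $F=\mathbf 1_{\{d_n^J>M\}}$ in (4). Since $d_n^J\circ G_J=1/d_n^{-J}$,
$$\mathbb E\big[d_n^J\,\mathbf 1_{\{d_n^J>M\}}\big]=P\big(d_n^{-J}<1/M\big).$$
The right side tends to $0$ as $M\to\infty$, uniformly in $n$, because $d_n^{-J}\to D_{-J}>0$ in probability. Thus $(d_n^J)$ is uniformly integrable, and $d_n^J\to D_J$ in $L^1$.

Letting $n\to\infty$ in (4) gives (3) for every bounded $F$ that depends on a finite grid. Such functions determine a measure on $\Omega$, so (3) holds for all $F$. In particular, $\mathbb ED_J=1$.

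### Step 2. General phases

For simple phases $U$ and $V$, the parallelogram law gives
$$\sqrt{D_UD_V}=D_{(U+V)/2}\;e^{-Q(U-V)/8}.$$
The last factor depends only on $|Z|$, so every gauge leaves it unchanged. Apply Step 1 to the phase $(U+V)/2$, with this factor as $F$. This gives $\mathbb E\sqrt{D_UD_V}=\mathbb E\,e^{-Q(U-V)/8}$, that is,
$$\mathbb E\big(\sqrt{D_U}-\sqrt{D_V}\big)^2=2-2\,\mathbb E\,e^{-Q(U-V)/8}.\tag{5}$$

Let $J$ be as in the theorem, and let $S_n$ be the sum in (2). There are simple phases $U_n$ such that
$$\|U_n-J\|_\infty+\|U_n'-h\|_\infty+|I(U_n)-S_n|\longrightarrow0\quad\text{in probability}.\tag{6}$$
To construct them, let $c_n=\frac1n\sum_kh_k$, which tends to $\frac1{2\pi}\int h=0$. The periodic piecewise affine function with initial value $J(0)$ and slopes $h_k-c_n$ satisfies (6), the last term being $|c_nA(2\pi)|$. Its $n$ grid values are functions of $|Z|$, hence limits in probability of functions of finitely many dyadic values of $|Z|$. Replacing them by sufficiently close approximations of this kind gives $U_n$. In case (a), we keep the value $0$ at $x=0$.

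By (5), (6) and bounded convergence, $\sqrt{D_{U_n}}$ is Cauchy in $L^2$. So $D_{U_n}$ converges in $L^1$ to some $D$. In the same way, $D_{-U_n}$ converges in $L^1$. Since
$$D_{U_n}D_{-U_n}=e^{-Q(U_n)}\longrightarrow e^{-Q(J)}>0\quad\text{in probability},$$
we have $D>0$ almost surely. Therefore
$$I(U_n)=\log D_{U_n}+\tfrac12Q(U_n)\longrightarrow\log D+\tfrac12Q(J)\quad\text{in probability}.$$
By (6), $S_n$ has the same limit. So the limit (2) exists and $D=D_J$.

Finally, for bounded continuous $F$, let $n\to\infty$ in $\mathbb E\,F(G_{U_n}Z)=\mathbb E[F(Z)D_{U_n}]$. This gives (3) for such $F$, hence for all bounded measurable $F$. Taking $F=1$ gives $\mathbb ED_J=1$. ∎

## 3. The periodic derivative NLS

We use the normalization of [NRSS]. Let $\rho$ be the Gaussian measure on $\Omega$ under which the coefficients of $u$ in the basis $e_\ell=e^{i\ell x}/\sqrt{2\pi}$, $\ell\in\mathbb Z$, are independent, with densities proportional to $e^{-(1+\ell^2)|z|^2/2}$.

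From now on take $\kappa(da)\propto e^{-|a|^2/2}\,da$, which is rotation invariant. Then
$$d\rho=W\,dP,\qquad W(u)=C\exp\Big(\frac12|u(0)|^2-\frac12\int|u|^2\Big).\tag{7}$$
To see this, write $b(x)=\beta(x)-x\beta(2\pi)/2\pi$ with $\beta$ a complex Brownian motion. For $\ell\neq0$, the coefficients of $b$ are $(i\ell)^{-1}\int\overline{e_\ell}\,d\beta$. They are independent, with densities proportional to $e^{-\ell^2|z|^2/2}$. The factor $e^{|u(0)|^2/2}$ replaces $\kappa$ by Lebesgue measure, so that the zeroth coefficient of $a+b$ is Lebesgue distributed given $b$. Parseval's identity now gives (7).

For $j=0,1$, define $K_j(u)=\operatorname{Im}\int|u|^{2j}u\,\overline u_x\,dx$ as the Itô integral $\int|u|^{2j}\,dA$. Under $P$, and hence under $\rho$, it is the limit in probability of
$$K_{j,n}(u)=\sum_k|u_k|^{2j}\operatorname{Im}(u_k\overline u_{k+1}).$$
The appendix checks that this agrees with the definition by Fourier truncation used in [TT, NORS]. With $m=\frac1{2\pi}\int|u|^2$, put
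$$N=\frac32K_1+\frac12\int|u|^6,\qquad \mathcal N=-\frac12K_1+2mK_0-\frac m2\int|u|^4+2\pi m^3,$$
$$d\nu_B=\mathbf 1_{\{\|u\|_{L^2}\le B\}}e^{-N/2}\,d\rho,\qquad d\mu_B=\mathbf 1_{\{\|u\|_{L^2}\le B\}}e^{-\mathcal N/2}\,d\rho .$$
For small $B$, and up to normalization, $\nu_B$ is the measure of Thomann and Tzvetkov [TT], and $\mu_B$ is that of Nahmod, Oh, Rey-Bellet and Staffilani [NORS]. Herr's gauge [H] is $G=G_J$, where $J$ is the mean-zero primitive of $h=|u|^2-m$.

**Theorem 2.** *For Herr's gauge, $\rho\circ G^{-1}=D_J\,\rho$. Moreover, $\nu_B\circ G^{-1}=\mu_B$ for every $B\in(0,\infty]$, whether or not these measures are finite.*

For small $B$, the second assertion is [NRSS, Theorem 2.2].

*Proof.* The weight $W$ in (7) depends only on $|u|$, so Theorem 1(b) gives $\rho\circ G^{-1}=D_J\,\rho$. By (2), $\int h\,dA=K_1-mK_0$, and therefore
$$-2\log D_J=-2K_1+2mK_0+\int|u|^6-2m\int|u|^4+2\pi m^3.\tag{8}$$

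For every continuous $u$,
$$K_{1,n}(G^{-1}u)-K_{1,n}(u)=\sum_k|u_k|^2\operatorname{Im}\big[(e^{-i(J_{k+1}-J_k)}-1)u_k\overline u_{k+1}\big]\longrightarrow-\int h|u|^4 .$$
The image of $\rho$ under $G^{-1}$ is equivalent to $\rho$, so $K_{1,n}\circ G^{-1}\to K_1\circ G^{-1}$ in probability. Hence $K_1\circ G^{-1}=K_1-\int h|u|^4$ almost surely, and
$$N\circ G^{-1}=\frac32K_1-\int|u|^6+\frac32m\int|u|^4.\tag{9}$$
The sum of (8) and (9) is $\mathcal N$. Since $G$ preserves the $L^2$ norm,
$$d(\nu_B\circ G^{-1})=\mathbf 1_{\{\|u\|_{L^2}\le B\}}\,e^{-(N\circ G^{-1})/2}\,D_J\,d\rho=d\mu_B.\qquad∎$$

The invariance theorem now follows from the same PDE input as in [NRSS], namely [NORS, Section 5 and Theorems 6.3, 6.5, 7.1, 7.2]:

> For small $B$, the measure $\mu_B$ is finite. The gauged equation, satisfied by $G(u)$ when $u_t-iu_{xx}=(|u|^2u)_x$, is $\mu_B$-almost surely globally well posed, and its flow $\Phi(t)$ preserves $\mu_B$.

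Here the phase space is the Fourier–Lebesgue space $\mathcal FL^{s,3}(\mathbb T)$, with $s$ slightly below $2/3$. It has full $\rho$-measure, and $G$ is a homeomorphism of it [GH].

**Corollary 3** ([NRSS, Theorem 2.1]). *For small $B$, the measure $\nu_B$ is finite, the equation $u_t-iu_{xx}=(|u|^2u)_x$ is $\nu_B$-almost surely globally well posed, and its flow preserves $\nu_B$.*

*Proof.* The flow is $G^{-1}\circ\Phi(t)\circ G$, and $G$ carries $\nu_B$ to $\mu_B$ by Theorem 2. ∎

## Appendix. Itô integrals and Fourier truncation

Let $v$ be the projection of $u$ onto the modes $|\ell|\le R$. We check that the classical integrals $K_j(v)$ converge to $K_j(u)$ in $L^2(\rho)$ as $R\to\infty$.

For polynomials of bounded degree in jointly Gaussian variables, convergence in probability implies convergence in $L^2$ [J, Chapter 6]. Hence $K_{j,n}\to K_j$ in $L^2(\rho)$.

The process $y=u-v$ is Gaussian, rotation invariant and independent of $v$. Its covariance
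$$\gamma_R(x)=\mathbb E\big[y(x'+x)\overline{y(x')}\big]=\frac1\pi\sum_{|\ell|>R}\frac{\cos\ell x}{1+\ell^2}$$
is real. Expanding $u=v+y$ gives
$$\mathbb E[u_k\overline u_{k+1}\mid v]=v_k\overline v_{k+1}+\gamma_R(\delta),$$
$$\mathbb E[|u_k|^2u_k\overline u_{k+1}\mid v]=\big(|v_k|^2+2\gamma_R(0)\big)v_k\overline v_{k+1}+2\gamma_R(\delta)\big(|v_k|^2+\gamma_R(0)\big).$$
Take imaginary parts, sum over $k$, and let $n\to\infty$:
$$\mathbb E[K_0(u)\mid v]=K_0(v),\qquad\mathbb E[K_1(u)\mid v]=K_1(v)+2\gamma_R(0)K_0(v).$$
Since $\gamma_R(0)\to0$, the claim follows from the $L^2$ martingale convergence theorem. ∎
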